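\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{{\bf Z}}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Some Rigorous Results on the Block Averaging Transformation for the $2D$ Ising Model at the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the law of the total spins of the $2\times2$ blocks of the $2D$ Ising model. Benfatto, Marinari and Olivieri gave numerical evidence that this law has a well defined Hamiltonian at the critical temperature $T_c$. We prove that it has one on a set of full measure, at $T_c$ and at every other temperature and field. The potential is translation invariant, decays exponentially and is smooth across $T_c$, and the conditional probabilities are almost surely quasilocal. We also prove the Gibbs property at $T_c$, uniformly in the configuration, for the $2\times2$ average with an arbitrarily small change of one weight, and for the plain block average on the triangular lattice. The uniform statement for the plain $2\times2$ average remains open.
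\end{abstract}

\section{Introduction}

The subject of this note is the first step of the block averaging transformation of the two dimensional Ising model. The question is whether this step produces a local Hamiltonian when it starts from the critical point.

The problem goes back to Cassandro and Gallavotti \cite{CG}. They related it to the model in which every $2\times2$ block has zero total spin. Benfatto, Marinari and Olivieri \cite{BMO} simulated that six state model and found a transition at $\beta'_c\simeq0.4775$, beyond the Ising value $\beta_c=0.4407\ldots$ They took this as evidence that the renormalized potential exists at $\beta_c$. They also pointed to quasilocality for almost every configuration as a natural weaker requirement. As far as we know, neither property has been established for this transformation at the critical point.

We prove the almost sure property, with an exponentially decaying potential, in the whole phase diagram (Theorem \ref{T1}). At low temperature the words ``almost sure'' cannot be dropped \cite{EFS}. For two closely related block averages we can drop them in an interval of temperatures containing $T_c$ (Theorem \ref{T2}). We do \emph{not} prove that $\beta'_c>\beta_c$. For the six state model we only exclude layered order for $\beta\le0.356$ (Proposition \ref{P1}).

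Section \ref{S2} reviews what is known, and section \ref{S3} contains the definitions and the statements. In section \ref{S4} we bound the influence of the boundary conditions and construct the potential. The proofs are completed in sections \ref{S5} and \ref{S6}, and section \ref{S7} contains the conclusions.

\section{A Discussion About the Renormalized Hamiltonian}\label{S2}

Fixing all block spins defines a \emph{constrained model} for the original spins. A phase transition in a single constrained model can destroy the quasilocality of the renormalized measure. For block averaging this happens at low temperature and in any magnetic field \cite{EFS}. Three remarks will place our results.

\medskip
\noindent 1) \ Haller and Kennedy \cite{HK} proved that the renormalized measure is Gibbsian when all constrained models are uniformly mixing. They verified this near the critical point for decimation and for some Kadanoff transformations on the triangular lattice. The majority rule was studied in \cite{Ke,CO}; as stressed in \cite{CO}, control of one constrained model is not enough in general. For block averaging, Bertini, Cirillo and Olivieri \cite{BCO1} obtained the Gibbs property for $\beta<\beta_c$, with blocks large depending on $\beta$. The inequality of Ding, Song and Sun \cite{DSS} controls ferromagnets in arbitrary fields. It does not apply here, because a fixed block sum acts as an antiferromagnetic interaction.

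\medskip
\noindent 2) \ There are two almost sure versions of the Gibbs property. One asks for a potential which converges on a set of full measure \cite{BKL,MRSV}. The other, stronger, asks that the conditional probabilities be continuous at almost every configuration \cite{FP}. The second was proved for decimations by means of monotonicity \cite{FLR}, which our constrained models lack. The result closest to Theorem \ref{T1} is \cite{BCO2}. It gives the first property for block averaging when $\beta<\beta_c$ or $\beta>\beta_c$, $h\ne0$, again for large blocks. The critical point and the coexistence line are excluded there. That paper also treats the iteration of the map, which we do not.

\medskip
\noindent 3) \ As in \cite{BKL,BCO2}, we regard the block spins as quenched disorder. A block with total spin $\pm4$ has only one state and transmits no influence. We bound the influence of the boundary by a sum over self-avoiding paths of the other blocks. The recursion is modelled on those of Weitz \cite{We} and of Goldberg, Martin and Paterson \cite{GMP}. We then bound the probability of such a path by the positivity argument that underlies the first Griffiths inequality. This bound uses no decay of correlations of the Ising measure, so the critical point needs no special treatment. The potential is obtained by telescoping, as in \cite{Ko,MRSV}.

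\section{Definition of the Models and Statement of the Results}\label{S3}

The Ising weight is $\exp(\beta\sum_{\langle x,y\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x)$, with $\beta>0$. We put
$$u=e^{-4\beta},\qquad t=\tanh\beta .$$
The blocks are $B_i=2i+\{0,1\}^2$, $i\in\Z^2$. We write $|i|$ for the sup norm, $Q_n(i)=\{j:|j-i|\le n\}$ and $Q_n=Q_n(0)$. The state of a block, its total spin and its internal weight are
$$S=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad m(S)=a+b+c+d,\qquad K(S)=e^{\beta(a+d)(b+c)} .$$
The sixteen states are of four kinds:
\begin{itemize}
\item two states with $|m|=4$ and $K=1/u$;
\item eight states with $|m|=2$ and $K=1$, each having one minority spin;
\item four layered states, with $m=0$ and $K=1$;
\item two checkerboard states (the turnons of \cite{BMO}), with $m=0$ and $K=u$.
\end{itemize}
Given a block spin configuration $m\in\{0,\pm2,\pm4\}^{\Z^2}$, we call the block $i$ \emph{frozen} if $|m_i|=4$ and \emph{active} otherwise.

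Let $V$ be a finite set of blocks. A boundary condition $\tau$ assigns a sign to the outer end of each bond leaving $V$. We denote by $Z_V^\tau(m)$ the partition function at $h=0$, restricted to $m(S_i)=m_i$ for $i\in V$. The constrained model does not depend on $h$, and the law of the block spins in $V$ is
$$\nu_V^\tau(m)\ \propto\ Z_V^\tau(m)\,e^{h\sum_{i\in V}m_i}.$$
In infinite volume, $\nu$ denotes the law of the block spins under an Ising Gibbs measure.

A \emph{potential} is a family of functions $\Phi_{i,n}(m)$, $n\ge0$, where $\Phi_{i,n}$ depends only on the block spins in $Q_n(i)$. For finite $A$ we set, whenever the series converges absolutely,
$$H_A(m)=\sum_{(i,n):\,Q_n(i)\cap A\ne\emptyset}\Phi_{i,n}(m),\qquad
\pi_A(m_A|m_{A^c})\propto e^{-H_A(m)} .$$

\begin{theorem}\label{T1}
Let $\beta>0$ and $h\in{\bf R}$. There exist a translation invariant potential $\Phi$, constants $C,\gamma>0$ and a set $\Omega^*$ with the following properties. The set $\Omega^*$ is invariant under translations and under changes of finitely many block spins. For the image $\nu$ of any Ising Gibbs measure at $(\beta,h)$, and any finite $A$:

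\smallskip\noindent
i) $\nu(\Omega^*)=1$ and $\nu(|\Phi_{i,n}|)\le Ce^{-\gamma n}$. For $m\in\Omega^*$,
$$\sum_{i:\,Q_n(i)\cap A\neq\emptyset}|\Phi_{i,n}(m)|\le C(m,A)\,e^{-\gamma n}.$$

\noindent
ii) $\pi_A$ is a version of the conditional probability of $\nu$. If $m\in\Omega^*$, $A\subset Q_n\subset V$ and $m'=m$ on $Q_n$, then for every $\tau$
$$|\nu_V^\tau(\,\cdot\,|m'_{V\setminus A})-\pi_A(\,\cdot\,|m_{A^c})|\le C(m,A)\,e^{-\gamma n}.$$

\noindent
iii) For $m\in\Omega^*$ the constrained model has exactly one Gibbs measure.

\smallskip\noindent
iv) The field enters $\Phi$ only through the terms $-hm_i$. The same $\Omega^*$ and $\gamma$ can be used in a neighbourhood of $\beta$, and there $H_A(m)$ is a $C^\infty$ function of $\beta$ for every $m\in\Omega^*$.

\smallskip\noindent
At $\beta=\beta_c$ one can take $e^{-\gamma}=0.96$.
\end{theorem}

In the next statement the same notation refers to two other transformations.

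\begin{theorem}\label{T2}
Let $h\in{\bf R}$, and consider either of the following cases.

\smallskip\noindent
a) The square lattice with $t<1/2$, and the block spins $m(S_i)+\varepsilon\sigma_{2i}$, where $0<|\varepsilon|<1$. Here the critical point is $t=\sqrt2-1$.

\smallskip\noindent
b) The triangular lattice with $t<1/3$, and as block spins the sums over the three-site cells defined in section \ref{S6}. Here the critical point is $t=2-\sqrt3$.

\smallskip\noindent
Then the conclusions of Theorem \ref{T1} hold, for some $\gamma>0$, with $\Omega^*$ equal to the whole configuration space and with constants independent of $m$. In particular $\nu$ is Gibbsian for a translation invariant potential with $\sup_m|\Phi_{i,n}(m)|\le Ce^{-\gamma n}$.
\end{theorem}

\begin{proposition}\label{P1}
If $2(t+t^2+t^3)<1$, in particular if $\beta\le0.356$, then $\langle\sigma_x\rangle=0$ for all $x$ in every Gibbs measure of the constrained model with $m\equiv0$.
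\end{proposition}

\section{A Mixing Condition Along Paths}\label{S4}

Define
\begin{equation}\label{theta}
w=u\sqrt{\frac{1+u}{1+u^2}}\ ,\qquad \theta=\frac{1-w}{1+w}\ .
\end{equation}
Note that $u\le w\le\sqrt u$. We shall use twice the following elementary fact:
\begin{equation}\label{odds}
\frac{p'}{1-p'}\le\frac{p}{1-p}\le\frac1{r^2}\,\frac{p'}{1-p'}
\quad\Longrightarrow\quad p-p'\le\frac{1-r}{1+r}\ .
\end{equation}

Let $\Gamma_n^V(i,m)$ be the number of self-avoiding nearest neighbour paths $i=i_0,i_1,\dots,i_n$ in $V$ such that $i_1,\dots,i_n$ are active. We omit $V$ when it is $\Z^2$. For $i\in V$ and any two of the sixteen states $S,S'$, let
$$R_V^\tau(i;S,S')=\log\frac{Z_V^\tau(m;S_i=S)}{Z_V^\tau(m;S_i=S')}\ .$$
In these partition functions the block $i$ is fixed and the other blocks are constrained by $m$.

\begin{lemma}\label{L1}
Suppose that $\tau$ and $\tau'$ agree on all boundary bonds attached to blocks $j$ with $|j-i|<n$. Then
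\begin{equation}\label{path}
|R_V^\tau(i;S,S')-R_V^{\tau'}(i;S,S')|\le32\beta\,\theta^n\,\Gamma_n^V(i,m).
\end{equation}
\end{lemma}

\proof
We use induction on $n$, for all $V$ and $i$ at once. A block has eight external bonds, so $R_V^\tau$ differs from $\log(K(S)/K(S'))$ by at most $16\beta$. This gives the case $n=0$.

Let $n\ge1$. The internal and boundary bonds of $i$ contribute equally for $\tau$ and $\tau'$. What remains is the logarithm of a ratio of two partition functions in $V\setminus\{i\}$, with $S$ and $S'$ acting as boundary conditions. We pass from $S'$ to $S$ one side of the block at a time. The side facing a block $j\in V$ contributes
\begin{equation}\label{term}
\log P^\tau(e^f)-\log P^\tau(e^{f'}).
\end{equation}
Here $P^\tau$ is the law of $S_j$ in $V\setminus\{i\}$, with the current boundary condition and with the two bonds between $i$ and $j$ deleted. The functions $f$ and $f'$ are the contributions of these two bonds for $S$ and $S'$.

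If $j$ is frozen, (\ref{term}) does not depend on $\tau$. If $j$ is active, let $g=\log(P^\tau/P^{\tau'})$. Restoring the two bonds with the signs of $S$ changes $g$ only by a constant. The induction hypothesis therefore gives
$${\rm osc}\,g:=\max g-\min g\le32\beta\,\theta^{n-1}\,\Gamma_{n-1}^{V\setminus\{i\}}(j,m).$$
Interpolate with $P_z\propto P^{\tau'}e^{zg}$, $0\le z\le1$. The $z$-derivative of $\log P_z(e^f)-\log P_z(e^{f'})$ is the difference of the means of $g$ under the probability measures proportional to $P_ze^f$ and $P_ze^{f'}$. We claim that the variation distance of these two measures is at most $\theta$. Then (\ref{term}) changes by at most $\theta\,{\rm osc}\,g$ when $\tau'$ is replaced by $\tau$, and summing over $j$ proves (\ref{path}).

To prove the claim we may assume, by rotating the picture, that the two bonds end at the sites $a,c$ of the block $j$. If $f$ and $f'$ differ on one bond only, the relevant odds ratio is $1/u\le w^{-2}$, and (\ref{odds}) applies.

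If they differ on both bonds, then $f'=-f$. Let $p_+,p_0,p_-$ be the $P_z$-probabilities of $f=2\beta,\,0,\,-2\beta$. We first show that
\begin{equation}\label{apriori}
p_\pm\le e^{6\beta}p_0 .
\end{equation}
The event $f=2\beta$, or $f=-2\beta$, prescribes the pair $(a,c)$. We map its states injectively into $\{f=0\}$ as follows.
\begin{itemize}
\item If $|m_j|=2$ and $a,c$ are both majority spins, move the minority spin from $b$ to $a$, or from $d$ to $c$.
\item If $|m_j|=2$ and one of $a,c$ is the minority spin, move the minority spin to $b$. (They cannot both be minority spins.)
\item If $m_j=0$ and $a=c$, there is one state. Reverse $a$ and $d$.
\item If $m_j=0$ and $a=-c$, there are two states. Send them to the two layered states with $a=c$.
\end{itemize}
Each move reverses one of $a,c$ and one of $b,d$, and does not decrease $K$. It affects three external bonds, since two have been deleted. Hence it reduces the probability of a state by at most a factor $e^{-6\beta}$. This holds for $P^\tau$ and $P^{\tau'}$, and so for their geometric interpolation $P_z$. This proves (\ref{apriori}).

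The likelihood ratio of the two measures is monotone in $f$, so their variation distance is attained on $\{f=2\beta\}$ or on $\{f=-2\beta\}$. The odds ratios of these events are
$$e^{4\beta}\,\frac{p_0+p_\mp e^{2\beta}}{p_0+p_\mp e^{-2\beta}}\ \le\ e^{4\beta}\,\frac{1+e^{8\beta}}{1+e^{4\beta}}=\frac1{w^2}\ ,$$
and (\ref{odds}) gives the claim.
\qed

\subsection{Construction of the Potential}

Let $m^{i\to4}$ be $m$ with $m_i$ replaced by $4$, and let $S^+$ be the state with four plus spins. We set
$$U_V^\tau(i,m)=\log\frac{Z_V^\tau(m)}{Z_V^\tau(m^{i\to4})}=\log\sum_{S:\,m(S)=m_i}e^{R_V^\tau(i;S,S^+)},$$
and $U_n(i,m)=U^+_{Q_n(i)}(i,m)$. If $V\supset Q_n(i)$ and $m'=m$ on $Q_n(i)$, then
\begin{equation}\label{U}
|U_V^\tau(i,m')-U_n(i,m)|\le32\beta\,\theta^n\,\Gamma_n(i,m).
\end{equation}
To see this, fix the spins outside $Q_n(i)$ and sum over them last. The numerator and the denominator in $U_V^\tau$ become the same positive combination of partition functions in $Q_n(i)$. Their ratio lies between the extreme values of the ratios in $Q_n(i)$, to which Lemma \ref{L1} applies.

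Order $\Z^2$ lexicographically, and let $m^{\le i}$ be $m$ with $m_j$ replaced by $4$ for all $j>i$. The potential is
\begin{align*}
\Phi_{i,0}(m)&=-hm_i-U_0(i,m),\\
\Phi_{i,n}(m)&=U_{n-1}(i,m^{\le i})-U_n(i,m^{\le i}),\qquad n\ge1 .
\end{align*}
It is translation invariant. Freezing blocks can only decrease $\Gamma_n$, so (\ref{U}) gives
\begin{equation}\label{Phi}
|\Phi_{i,n}(m)|\le32\beta\,\theta^{n-1}\,\Gamma_{n-1}(i,m),\qquad n\ge1 .
\end{equation}

Suppose that $m=4$ outside a finite set $V$. For $i\in V$ and large $n$ we have $U_n(i,m^{\le i})=U_V^+(i,m^{\le i})$, while $U_n(i,\cdot)$ vanishes for $i\notin V$. The sum of $U_V^+(i,m^{\le i})$ over $i\in V$ telescopes to $\log Z_V^+(m)$ plus a constant. Consequently, if $\tilde m$ differs from $m$ only in $A\subset V$,
\begin{equation}\label{tele}
H_A(\tilde m)-H_A(m)=\log\frac{\nu_V^+(m)}{\nu_V^+(\tilde m)}\ .
\end{equation}

\section{Rigorous Results: Typical Block Spins}\label{S5}

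We now estimate $\Gamma_n$ under $\nu$. Define
$$q_1=\frac{4u}{(1+u)^2}\ ,\qquad q_2=\frac{u(6+u)}{1+6u+u^2}\ ,\qquad q=\max(q_1,q_2)<1 .$$

\begin{lemma}\label{L2}
For all $\beta,h$, every Ising Gibbs measure and every finite set $A$ of blocks,
$$\nu(\hbox{all blocks of $A$ are active})\le q^{|A|}.$$
\end{lemma}

\proof
For $h\neq0$ the Gibbs measure is unique \cite{FV}. For $h=0$ every Gibbs measure is a mixture of the plus and minus states \cite{Ai,Hi}. By spin reversal it suffices to consider $h\ge0$ and a finite union of blocks with plus boundary conditions.

Let $G(S)=K(S)$ if $|m(S)|<4$, and $G(S)=\delta\geq0$ otherwise. For a set $X$ of sites of the block, let $\hat G(X)=\sum_SG(S)\prod_{x\in X}\sigma_x$. This vanishes when $|X|$ is odd. The list of states in section \ref{S3} gives
\begin{gather*}
\hat G(\emptyset)=2\delta+12+2u,\qquad \hat G(\hbox{side})=2\delta-2u,\\
\hat G(\hbox{diagonal})=\hat G(\hbox{block})=2\delta+2u-4 .
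\end{gather*}
The choice $\delta=1/u$ gives the coefficients $\hat K$ of $K$, which are all nonnegative. Put $\kappa=\hat K(\emptyset)$. Since $q\ge q_2=(12+2u)/\kappa$, we can choose $\delta\ge0$ so that $\hat G(\emptyset)=q\kappa$.

For the other even sets $X$ we then have $\hat G(X)=q\kappa-r$ and $\hat K(X)=\kappa-r$, with $r=12+4u$ or $r=16$. Clearly $\hat G(X)\le q\hat K(X)$. The inequality $-\hat G(X)\le q\hat K(X)$ is equivalent to $r\le q(2\kappa-r)$. It holds because $r\le16$ and $q\geq q_1=16/(2\kappa-16)$. Thus
\begin{equation}\label{dom}
|\hat G(X)|\le q\,\hat K(X)\qquad\hbox{for all }X .
\end{equation}

The Ising weight is $W(\sigma)\prod_iK(S_i)$, where $W$ collects the field and the remaining bonds. It is a polynomial in the spins with nonnegative coefficients. The probability in the lemma is at most the ratio to the partition function of the sum in which $K$ is replaced by $G$ on $A$. Expand both sums in monomials, and note that the sum of a monomial over $\sigma$ is nonnegative. By (\ref{dom}), each term of the numerator is in absolute value at most $q^{|A|}$ times the corresponding term of the denominator.
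\qed

\begin{lemma}\label{L3}
For every $\beta>0$ we have $\theta q\le0.372$.
\end{lemma}

\proof
Let $s=(1-u)/(1+u)$, so that $\theta\le s$. The inequality $sq_2\le0.37$ is equivalent to
$$0.37-3.41u+7.59u^2+1.37u^3\ge0 .$$
Since $u^3\ge0.4u^2-0.04u$, the left side is at least $0.37-3.4648u+8.138u^2$. The discriminant of this quadratic is $12.004\ldots-12.044\ldots<0$.

Next, $q_1=1-s^2$. If $u\notin[0.19,0.4]$, then $s>0.68$ or $s<3/7$, and $s(1-s^2)<0.37$. On $[0.19,0.4]$ the function $(1+u)/(1+u^2)$ is increasing and exceeds $1.07^2$, so that $w\ge1.07u$. It then suffices that
$$4u(1-1.07u)\le0.372\,(1+1.07u)(1+u)^2 .$$
The right side minus the left side is at least $0.372-2.858u+5.448u^2+0.398u^3$. Since $u^3\ge u^2/2-u/16$, this is at least $0.372-2.883u+5.647u^2$, whose discriminant is $8.311\ldots-8.402\ldots<0$.
\qed

\noindent{\it Proof of Theorem \ref{T1}.}
The connective constant of $\Z^2$ is at most $2.6792$ \cite{PT}. Hence there are at most $C\,2.68^n$ self-avoiding paths of $n$ steps from a given point. Since $2.68\times0.372<1$, Lemma \ref{L3} allows us to choose $\lambda$ and $\gamma>0$ with
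\begin{equation}\label{lambda}
2.68\,q<\lambda,\qquad \theta\lambda<e^{-\gamma}.
\end{equation}
At $\beta_c$ we have $u=3-2\sqrt2$, $\theta<0.6906$ and $q<0.5143$. Thus $2.68\,\theta q<0.952$, and $e^{-\gamma}=0.96$ is allowed.

Let $m^L$ be $m$ with all block spins in $Q_L$ replaced by $0$. We define $\Omega^*$ as the set of $m$ such that, for every $L$,
\begin{equation}\label{good}
\sum_{n\geq0}\lambda^{-n}\sum_{|i|\le n+L}\Gamma_n(i,m^L)<\infty .
\end{equation}
The left side increases with $L$, and the two invariance properties of $\Omega^*$ follow.

\medskip
i) By Lemma \ref{L2}, $\nu(\Gamma_n(i,m^L))\le C\,2.68^n\,q^{\,n-|Q_L|}$. So the series (\ref{good}) has finite mean and $\nu(\Omega^*)=1$. The two bounds on $\Phi$ follow from (\ref{Phi}), (\ref{lambda}) and (\ref{good}).

\medskip
ii) Let $m\in\Omega^*$, $A\subset Q_L$, and let $\tilde m$ differ from $m$ only in $A$. Change the block spins of $A$ one at a time. This expresses $\log[Z_V^\tau(m)/Z_V^\tau(\tilde m)]$ as a signed sum of $2|A|$ terms $U_V^\tau(i,\cdot)$, $i\in A$, evaluated at configurations equal to $m$ outside $A$. Suppose that $V\supset Q_{n+L}$. By (\ref{U}), any change of such a $V$, of $\tau$, or of the block spins outside $Q_{n+L}$ alters this logarithm by at most
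\begin{equation}\label{cauchy}
128\beta\,\theta^n\sum_{i\in A}\Gamma_n(i,m^L)\le C(m,A)\,e^{-\gamma n}.
\end{equation}

To identify the limit, replace $m$ and $\tilde m$ by $4$ outside $Q_N$, apply (\ref{tele}) and let $N\to\infty$. The replacement decreases $\Gamma_n$, so (\ref{Phi}) and (\ref{good}) justify dominated convergence in $H_A$. Together with (\ref{cauchy}) this proves the inequality in ii).

By the Dobrushin--Lanford--Ruelle equations of the Ising model, $\nu(\cdot|m_{V\setminus A})$ is an average over $\tau$ of $\nu_V^\tau(\cdot|m_{V\setminus A})$. It therefore tends to $\pi_A$ on $\Omega^*$ as $V\uparrow\Z^2$. By martingale convergence, $\pi_A$ is the conditional probability of $\nu$.

\medskip
iii) The constrained law of $(S_i)_{i\in A}$ in $Q_N$ is a product of $|A|$ laws of single blocks, each in $Q_N$ with some blocks of $A$ removed. By (\ref{path}) and (\ref{good}), the dependence of each factor on the boundary condition outside $Q_N$ vanishes uniformly as $N\to\infty$. This gives uniqueness, and existence follows from compactness.

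\medskip
iv) The statement about $h$ is clear from the construction. By continuity, (\ref{lambda}) holds with the same $\lambda,\gamma$ on a closed interval $I$ around $\beta$. Fix $m\in\Omega^*$, and let $F_n$ be the sum of the terms of $H_A(m)$ with index $n\ge1$. In the sup norm on $I$ we have $\|F_n\|\le Ce^{-\gamma n}$. The $\beta$-derivatives of $U_n$ are differences of cumulants of a sum of $O(n^2)$ bounded variables, so $\|F_n^{(2k)}\|\le C_kn^{4k+2}$. The interpolation inequality
$$\|F^{(k)}\|\le C_{k,I}\left(\|F\|+\|F\|^{1/2}\|F^{(2k)}\|^{1/2}\right)$$
shows that $\sum_n\|F_n^{(k)}\|<\infty$ for every $k$.
\qed

\section{Rigorous Results: Arbitrary Block Spins}\label{S6}

\subsection{Blocks with Three Free Spins}

In both cases of Theorem \ref{T2} the constrained model has the following form. Each block contains three spins with a given sum. There are external fields, and bonds of strength $\pm\beta$ between different blocks. Any two sites of a block carry together at most $k+1$ such bonds, where $k=2$ in case a) and $k=3$ in case b).

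In case a), the block spin determines both $m(S_i)$ and $\sigma_{2i}$. Bonds ending at a site $2i$ become fields. The sites $2i+(1,0)$ and $2i+(0,1)$ are each left with one bond to another block, and $2i+(1,1)$ with two.

In case b), we represent the triangular lattice as $\Z^2$ with bonds along $e_1$, $e_2$ and $e_1-e_2$. The cells are $\{p,p+e_1,p+e_2\}$, where $p$ ranges over the lattice generated by $v_1=(-1,-1)$ and $v_2=(2,-1)$. Call their spins $\sigma_p^1,\sigma_p^2,\sigma_p^3$, in this order, and put $v_3=(-1,2)$. The bonds between cells are exactly those joining $\sigma^l_p$ to the two spins $\sigma^{l'}_{p+v_l}$ with $l'\ne l$. Under the constraint they contribute
$$\beta\sum_p\sum_{l=1}^3\sigma^l_p\,\bigl(m_{p+v_l}-\sigma^l_{p+v_l}\bigr).$$
Thus each pair of bonds reduces to a field and one antiferromagnetic bond, and each site carries two bonds. We label the cells by $\Z^2$ using the basis $v_1,v_2$, so that interacting cells are at distance one.

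\medskip
\noindent{\it Proof of Theorem \ref{T2}.}
Consider all finite systems of the above form, with arbitrary fields and with any set of bonds deleted. For a site $x$ in a block whose three spins are not forced to be equal, let $\ell_x$ be the logarithm of the odds of $\sigma_x=+1$. For $n\geq1$ let $d_n$ be the supremum of the changes of $\ell_x$ caused by changing the fields on blocks at distance at least $n$ from that of $x$. Here the supremum is over systems in which at least one bond at $x$ has been deleted.

The three states of the block are labelled by the position $x,y,z$ of the minority spin. If $P$ is their law, then
$$\pm\ell_x=\log\frac{P(x)}{P(y)+P(z)}\ .$$
It therefore suffices to bound the change of $\log[P(x)/P(y)]$, and likewise with $z$. The states $x$ and $y$ differ at two sites, which carry at most $k$ remaining bonds.

Remove the block, and reverse one at a time the fields that it exerts through these bonds. A bond ending at a site $v$ contributes a constant if $\sigma_v$ is forced, and otherwise
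$$\pm\log\frac{e^{\ell_v+\beta}+e^{-\beta}}{e^{\ell_v-\beta}+e^{\beta}}\ ,$$
where $\ell_v$ is computed with this bond deleted. This expression is bounded by $2\beta$. Its derivative in $\ell_v$ is a difference of two probabilities with odds ratio $e^{4\beta}$, hence at most $t$ by (\ref{odds}). We conclude that
$$d_1\le4k\beta,\qquad d_{n+1}\le kt\,d_n .$$
If no bond at $x$ is deleted, the same argument bounds the change of $\ell_x$ by $(k+1)t\,d_{n-1}$.

Finally, compare two arbitrary states $S,S'$ of a block $i$ by changing, one at a time, the at most twelve original bonds that leave it. Under the hypothesis of Lemma \ref{L1} this gives, for $n\ge3$,
$$|R_V^\tau(i;S,S')-R_V^{\tau'}(i;S,S')|\le12(k+1)t^2d_{n-2}\le C(kt)^n .$$
For $n\le2$ the left side is bounded by a constant. Since $kt<1$, this replaces (\ref{path}) by an exponentially small bound that does not depend on $m$. The construction of the potential and the proofs of ii)--iv) now apply to all configurations, with the block of plus spins in the role of $m_i=4$.
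\qed

\subsection{The Six State Model}

\noindent{\it Proof of Proposition \ref{P1}.}
Inspection of the six states gives
$$K\,{\bf 1}_{m=0}=\Bigl(1-\frac u2\Bigr){\bf 1}_{a=-d,\,b=-c}+\frac u2\,{\bf 1}_{a=-b,\,c=-d}+\frac u2\,{\bf 1}_{a=-c,\,b=-d}\ .$$
A finite volume measure is therefore a mixture of measures in which each block is split into two rigid pairs. Each of these is an Ising model with one spin per pair and couplings $\pm\beta$.

By Ginibre's inequality \cite{Gi}, $|\langle\sigma_x\rangle|$ is at most its value with all couplings and boundary spins positive. By Fisher's bound \cite{Fi}, that value is at most the sum of $t^{|\omega|}$ over the self-avoiding walks $\omega$ from the pair of $x$ to the boundary.

The bonds between blocks form disjoint squares, and every pair lies on exactly two of them. Cut $\omega$ into maximal arcs contained in one square. Each arc has one of two orientations and length $1$, $2$ or $3$, and it determines the square of the next arc. The walks with $j$ arcs thus have total weight at most $2[2(t+t^2+t^3)]^j$. The least possible $j$ diverges with the distance from $x$ to the boundary, which proves the claim. The numerical value follows from $\tanh0.356<0.342$.
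\qed

\section{Conclusions}\label{S7}

The block averaged critical Ising measure has a translation invariant Hamiltonian with exponentially decaying interactions on a set of full measure. This Hamiltonian is smooth in $\beta$ and linear in $h$ at the critical point, although the correlation length of the original system diverges there. The same construction gives one Hamiltonian for both phases on the coexistence line. A typical constrained model has no phase transition at any temperature.

The configuration $m\equiv0$ studied in \cite{BMO} is not in $\Omega^*$ at $\beta_c$, since it has no frozen block. Whether the plain $2\times2$ average is Gibbsian at $\beta_c$ uniformly in the configuration is therefore still open, and so is the inequality $\beta'_c>\beta_c$. Theorem \ref{T2} shows that any obstruction disappears under an arbitrarily small change of one weight, which reveals one spin per block. It also shows that there is no obstruction for the plain average on the triangular lattice. The proof of Proposition \ref{P1} discards the signs of the couplings, and we expect that a proof of $\beta'_c>\beta_c$ will have to use them.

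\end{document}
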